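\documentclass[twocolumn,amsmath,amssymb,nofootinbib,pra,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}
\newcommand{\w}{\hat{\omega}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title{Superfluid fraction from short-wavelength supersolid spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how the superfluid fraction $f_s$ of a supersolid follows, without a hydrodynamic or Josephson-array approximation, from its density response to a phase imprint with the period of the crystal. From the response recorded up to a time $T$ we construct an upper bound on $f_s$ that holds in the exact many-body theory, in any dimension and at any temperature. With unrestricted probes it equals the Leggett--Saslow bound at $T=0$. In a many-body ground state it is strictly better for every $T>0$, unless that bound is already exact, and it converges to $f_s$ as $T$ grows. We bound the error, and show that nothing stronger follows from the record and the sum rules used. For a meanfield supersolid the signal grows linearly in time with a slope proportional to $1/(1-f_s)$, and the error in $f_s$ falls exponentially with $T$ at a rate independent of system size. In one dimension we prove that the underlying drift of the crystal persists for all times in the nonlinear dynamics.
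\end{abstract}
\maketitle

\section{Introduction}

Recently Platt \textit{et al.}~\cite{Platt} gave a common linear response description of two ways to probe a supersolid with a periodic potential: the density protocol of \v{S}indik \textit{et al.}~\cite{Sindik} and the phase protocol of Biagioni \textit{et al.}~\cite{Biagioni}. Their theory is a meanfield one for a one-dimensional (1D) crystal. It leaves out probes at a reciprocal lattice vector, which couple to a zero-energy mode. It offers two routes to the superfluid fraction $f_s$. The first uses hydrodynamics, and becomes exact only as the probe wavelength and the observation time diverge. The second uses the band-edge frequency and a Josephson-junction array model, which misses that frequency by about 20\% in one of their dipolar examples.

Other work has developed the sound-based approach for moving, striped and planar supersolids \cite{Zawislak,Poli,Blakie}, and the Josephson description of trapped ones \cite{Donelli}. Preti \textit{et al.}~\cite{Preti} designed a phase imprint, calculated from the meanfield density and $f_s$, that sets a ring supersolid into rigid rotation.

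Beyond meanfield theory the standard tool is the upper bound of Leggett \cite{Leggett} and Saslow \cite{Saslow}, which needs only the density profile. It is exact in meanfield theory \cite{Josserand}, has been tested in optical lattices \cite{Chauveau,Rabec}, and stays accurate in some strongly interacting regimes \cite{Strong}. Elsewhere it is poor, and for solid helium it still allows $f_s\approx0.2$ \cite{Galli}. For a fluid in a weak lattice, Orso and Stringari \cite{Orso} traced the discrepancy to the spread of the dynamic structure factor in frequency. The bound can be improved with two-body or higher trial phases \cite{TwoBody}, but these require many-particle correlation functions.

Reference~\cite{Platt} asked how a short-wavelength probe can determine a long-wavelength property such as $f_s$. We can sharpen that question. Is there a short-wavelength measurement that needs no model? Does it survive correlations and finite temperature? How long must it last?

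In this paper we answer these questions by probing at the reciprocal lattice vectors. Our main result is an upper bound $f_s^+(T)$ built from the mean density recorded for a time $T$ after a phase imprint. It connects the Leggett--Saslow bound at $T=0$ to the exact ground-state superfluid fraction at $T\to\infty$, and we know of no earlier bound with this property. All results are analytic.

The ingredients have precedents. The bound is a projection inequality like those of Mazur and Suzuki \cite{Mazur}, applied to time-averaged observables (cf.~\cite{Mierzejewski}). Overlaps are read from a time signal as in filter diagonalization \cite{Wall}, and momentum is traded for force as in memory-function theory \cite{Gotze}.

The paper proceeds as follows. Section~\ref{Sec:Protocol} defines the system and the protocol. Section~\ref{Sec:LRT} gives the linear response theory, including the zero mode, and Sec.~\ref{Sec:NL} extends the resulting drift to the nonlinear regime. Section~\ref{Sec:SF} states and derives the bound and compares it with existing methods. We conclude in Sec.~\ref{Sec:Conclusion}.

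\section{Spectroscopy protocol}\label{Sec:Protocol}
\subsection{System and perturbation}

We consider $N$ identical spinless atoms in a periodic box of any dimension, with
\begin{align}
H=\sum_i\left[\frac{\mathbf{p}_i^2}{2m}+V(\br_i)\right]+\sum_{i<j}U(\br_i-\br_j).\label{H}
\end{align}
A ring is unwrapped along $x$. The interaction $U$ is real, even and bounded, as in the soft-core model, and can be of any strength. The smooth potential $V$ can include transverse confinement and a lattice that pins the crystal. We write $\rho(\br)$ for the equilibrium density and $\overline{g}=N^{-1}\int d\br\,\rho g$ for averages over it.

We treat two descriptions together. In the \emph{exact theory} the atoms are bosons or fermions, in a thermal state or a nondegenerate ground state of $H$. (The bosonic ground state is always nondegenerate.) Here some pinning is needed to localize the crystal, and the spontaneously ordered state is reached by removing it after $N\to\infty$.

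In the \emph{meanfield theory} the state is a smooth, positive, energetically stable solution $\psi_0=\sqrt{\rho}$ of a Gross-Pitaevskii (GP) equation. The interaction energy is a translationally invariant functional of the density with a bounded second derivative. This includes dipolar interactions with the usual quantum fluctuation term. No pinning is needed.

The phase protocol applies the pulse
\begin{align}
V_{\mathrm{pert}}=-mu\,g(\br)\,\delta(t),\label{pulse}
\end{align}
where the probe $g$ is a smooth real function on the periodic box. This imprints the velocity field $u\nabla g$. We then observe $F_h(t)=\int d\br\,h(\br)\rho(\br,t)$, and define the response
\begin{align}
R_{hg}(t)=\frac1N\left.\frac{\partial F_h(t)}{\partial u}\right|_{u=0}.
\end{align}
The most important case, for a crystal of period $a$ with a site at the origin, is
\begin{align}
g=h=g_G\equiv\frac{\sin Gx}{G},\qquad G=\frac{2\pi}{a}.\label{gG}
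\end{align}
For this case we write $R(t)$ without subscripts, and we call $\eta=\overline{\cos Gx}$ the Bragg amplitude.

\subsection{Superfluid fraction}

Let $\mathcal{E}(v)$ be the energy, or the free energy at finite temperature, after the replacement $p_{i,x}\to p_{i,x}+mv$. Then
\begin{align}
f_s=\frac{\mathcal{E}''(0)}{Nm},\qquad f_n=1-f_s.\label{fs}
\end{align}
The Leggett--Saslow bound \cite{Leggett,Saslow} is
\begin{align}
f_s\le\inf_g\overline{|\hat{\mathbf{x}}-\nabla g|^2}.\label{LS}
\end{align}
Restricting $g$ to functions of $x$ gives Leggett's form, the ratio of the harmonic and arithmetic means of the linear density.

\section{Linear response theory}\label{Sec:LRT}
\subsection{General structure}

Both descriptions share a structure that we derive in Appendix~\ref{App:LRT}. There is a real Hilbert space of excitations, with a self-adjoint operator $\w\ge0$ whose eigenvalues are the excitation frequencies. Each probe defines a vector $|g\rangle$, linear in $g$, such that
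\begin{align}
R_{hg}(t)=\langle h|\frac{\sin\w t}{\w}|g\rangle,\qquad
\langle h|g\rangle=\overline{\nabla h\cdot\nabla g}.\label{I1}
\end{align}
On a zero mode $\sin(\w t)/\w$ equals $t$. There is also a vector $|\xi\rangle$, describing the change of the state under a phase twist, that obeys
\begin{gather}
\langle\xi|g\rangle=\overline{\partial_xg},\qquad\langle\xi|\xi\rangle=f_n,\label{I2}\\
m\w^2|\xi\rangle=|\partial_xV\rangle.\label{I3}
\end{gather}
Equation~(\ref{I1}) is the Kubo formula with the $f$-sum rule. Equation~(\ref{I3}) is Newton's law for the total momentum, in which the interactions cancel. It ties the uniform twist that defines $f_s$ to a density probe at the wavelength of the lattice.

In meanfield theory $|\xi\rangle$ is itself the vector of a one-body probe, which is why (\ref{LS}) is then an equality. In the exact theory this need not be so.

\subsection{Response at a reciprocal lattice vector}\label{Sec:Bragg}

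Take a meanfield supersolid with $V$ independent of the crystal directions $x_i$. We assume it is \emph{nondegenerate}: among lattice-periodic density changes at fixed $N$, only translations cost no energy at second order.

Each crystal direction has a vector $|\xi_i\rangle$, which is a zero mode by Eq.~(\ref{I3}). These span the lattice-periodic zero modes, and their Gram matrix is the normal fraction tensor $\mathsf{f}_n$ (Appendix~\ref{App:LRT}). Projecting Eq.~(\ref{I1}) onto them with Eq.~(\ref{I2}) gives, for lattice-periodic $g$ and $h$,
\begin{align}
R_{hg}(t)=t\,\overline{\nabla h}\cdot\mathsf{f}_n^{-1}\,\overline{\nabla g}
+\sum_{\omega_j>0}\langle h|j\rangle\langle j|g\rangle\frac{\sin\omega_jt}{\omega_j},\label{secular}
\end{align}
with the gradients taken along the crystal directions. Only zone-center modes enter the sum. It is therefore bounded by $\|h\|\|g\|/\Omega$, where $\|g\|^2=\langle g|g\rangle$ and $\Omega$ is the lowest nonzero zone-center frequency that couples to $g$. This frequency does not depend on the number of sites.

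For the pulse $-V_0\delta t\,\delta(t)\cos(Gx-\varphi)$ and observable $\cos(Gx-\varphi_o)$ of Ref.~\cite{Platt}, applied to an even 1D crystal, the new term is
\begin{align}
\delta F_p(t)\big|_{\text{zero mode}}=\frac{V_0\delta t\,NG^2\eta^2}{m(1-f_s)}\,t\,\sin\varphi\sin\varphi_o.\label{slope}
\end{align}
The slope of the signal and the Bragg amplitude thus fix $f_s$. In higher dimensions, probes at a basis of reciprocal lattice vectors with nonzero Bragg amplitudes give the whole tensor.

\section{Extension to the nonlinear regime}\label{Sec:NL}

The growing term describes a crystal that slides at velocity $u\overline{g'}/f_n$. This is the velocity expected from the two-fluid picture \cite{Andreev,Tengstrand}, and found for the matched imprint of Ref.~\cite{Preti}. A general imprint also excites other modes, and Eq.~(\ref{secular}) fails once the displacement approaches $a$. The drift law nevertheless survives.

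Consider the 1D GP equation with bounded even $U$ and $V=0$, a nondegenerate state $\psi_0$ of least period $a$, and any probe of period $a$. In Appendix~\ref{App:NL} we prove that, for small $u$, there are a position $X(t)$ with $X(0)=0$ and a phase $\gamma(t)$ such that, at all times,
\begin{gather}
\|\psi(x,t)-e^{i\gamma}\psi_0(x-X)\|_{H^1}\le C|u|,\label{orbit}\\
|\dot X-u\overline{g'}/f_n|\le Cu^2.\label{drift}
\end{gather}
The Sobolev norm is taken on one unit cell, and $C$ is independent of time and of the number of sites.

For an even crystal and the probe (\ref{gG}), the signal is then
\begin{align}
F_{g_G}(t)/N=(\eta/G)\sin GX(t)+O(u).
\end{align}
At long times this is an oscillation whose amplitude stays finite as the pulse is weakened. Its frequency is $Gu\eta/f_n+O(u^2)$.

\section{Relationship to superfluidity}\label{Sec:SF}
\subsection{Bound from a finite record}\label{Sec:Main}

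We now allow either description and any $V$. Let $\mathcal{G}$ be a linear space of probes that contains $\partial_xV$. Suppose that $\overline{\partial_xg}$ and $R_{hg}(t)$ are known for $g,h\in\mathcal{G}$ and $0\le t\le T$. For a finite list of probes $g_j\in\mathcal{G}$ and times $0\le t_j\le T/2$, these data give
\begin{align}
b_j&=\overline{\partial_xg_j}-\frac1m\int_0^{t_j}dt\,R_{\partial_xV,\,g_j}(t),\label{b}\\
\Gamma_{jl}&=\tfrac12\big[\dot R_{g_jg_l}(t_j+t_l)+\dot R_{g_jg_l}(|t_j-t_l|)\big].\label{Gamma}
\end{align}
We define
\begin{align}
f_s^+(T)=\inf\Big[1-2\sum_jb_j+\sum_{jl}\Gamma_{jl}\Big],\label{fT}
\end{align}
with the infimum over all such lists. No knowledge of the interaction is required. Our main result is that $f_s^+(T)$ has the following four properties.

(a) \emph{Bound.} We have $f_s\le f_s^+(T)$, and $f_s^+$ does not increase with $T$. Its value at $T=0$ is the Leggett--Saslow bound (\ref{LS}) with $g$ restricted to $\mathcal{G}$.

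(b) \emph{Error.} Choose any $g\in\mathcal{G}$ and $\Omega>0$. Let $|r\rangle=|\xi\rangle-|g\rangle$, and let $|r_<\rangle$ be its component at frequencies below $\Omega$. Then
\begin{align}
0\le f_s^+(T)-f_s\le\|r_<\|^2+\|r\|^2\sech^2(\Omega T/2).\label{error}
\end{align}

(c) \emph{Convergence.} The function $f_s^+(T)$ decreases strictly until it reaches its limiting value. For a ground state of the exact theory, or a thermal state with nondegenerate levels,
\begin{align}
\lim_{T\to\infty}f_s^+(T)=f_s.\label{limit}
\end{align}
In these states, therefore, either the static bound is exact or every record with $T>0$ improves on it.

(d) \emph{Optimality.} For $T>0$ there is a spectral model, meaning a Hilbert space with $\w$, $|g\rangle$ and $|\xi\rangle$ obeying Eqs.~(\ref{I1})--(\ref{I3}), that reproduces the record and has $f_s=f_s^+(T)$. Every smaller value of $f_s$ also occurs in such a model.

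Property (d) shows that a better upper bound, or any lower bound, needs information beyond the record and these identities. It does not assert that the models come from Hamiltonians of the form (\ref{H}).

\subsection{Derivation}

Let $\mathcal{H}_T$ be the closed span of the vectors $\cos(\w t)|g\rangle$ with $g\in\mathcal{G}$ and $|t|\le T/2$. Equation~(\ref{I3}) gives
\begin{align}
(1-\cos\w t)|\xi\rangle=\frac1m\int_0^tdt'\,(t-t')\cos(\w t')|\partial_xV\rangle,\label{key}
\end{align}
so this vector lies in $\mathcal{H}_T$ for $|t|\le T/2$.

Taking the overlap of Eq.~(\ref{key}) with $|g_j\rangle$ and integrating by parts gives $b_j=\langle\xi|\cos\w t_j|g_j\rangle$. Equation~(\ref{I1}) gives $\Gamma_{jl}=\langle g_j|\cos\w t_j\cos\w t_l|g_l\rangle$. With $|\phi\rangle=\sum_j\cos(\w t_j)|g_j\rangle$, the bracket in Eq.~(\ref{fT}) therefore equals $f_s+\|\xi-\phi\|^2$. Hence
\begin{align}
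f_s^+(T)=f_s+\operatorname{dist}^2(\xi,\mathcal{H}_T).\label{dist}
\end{align}
The spaces $\mathcal{H}_T$ grow with $T$, and at $T=0$ the bracket is $\overline{|\hat{\mathbf{x}}-\nabla g|^2}$ with $g=\sum_jg_j$. This proves (a).

For (b) we set $\tau=T/2$ and use the van der Maas window \cite{Maas},
\begin{align}
K(\omega)=\frac{\cos(\tau\sqrt{\omega^2-\Omega^2})}{\cosh\Omega\tau}=\int d\mu(t)\cos\omega t.\label{K}
\end{align}
To obtain the second form, differentiate the standard integral
\begin{align*}
\frac{\sin(\tau\sqrt{\omega^2-\Omega^2})}{\sqrt{\omega^2-\Omega^2}}=\int_0^\tau dt\,I_0(\Omega\sqrt{\tau^2-t^2})\cos\omega t
\end{align*}
with respect to $\tau$. The Bessel function $I_0$ is positive and increasing, and $K(0)=1$, so $\mu$ is a probability measure on $[0,\tau]$. Thus $|K|\le1$ everywhere, while $|K|\le\sech\Omega\tau$ for $\omega\ge\Omega$. By Eq.~(\ref{key}) the vector
\begin{align}
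|\phi\rangle=[1-K(\w)]|\xi\rangle+K(\w)|g\rangle
\end{align}
lies in $\mathcal{H}_T$. Since $|\xi\rangle-|\phi\rangle=K(\w)|r\rangle$, Eq.~(\ref{dist}) gives (\ref{error}).

For the states named in (c), $|\xi\rangle$ has no zero-frequency component (Appendix~\ref{App:LRT}). Setting $g=0$ in (\ref{error}), and letting $T\to\infty$ and then $\Omega\to0$, gives Eq.~(\ref{limit}).

For strictness, suppose $f_s^+(T')=f_s^+(T)$ with $T'>T$. Then $|\xi\rangle$ has the same projection $|\phi\rangle$ on both spaces, and $|z\rangle=|\xi\rangle-|\phi\rangle$ is orthogonal to $\mathcal{H}_{T'}$. For $|t|\le(T'-T)/2$ the product formula for cosines shows that $\cos\w t$ maps $\mathcal{H}_T$ into $\mathcal{H}_{T'}$. With Eq.~(\ref{key}) this puts $(1-\cos\w t)|z\rangle$ in $\mathcal{H}_{T'}$, so
\begin{align}
\langle z|(1-\cos\w t)|z\rangle=0
\end{align}
on an interval of $t$. This forces $\w|z\rangle=0$. Then $\langle z|\cos\w t|g\rangle=\langle z|g\rangle=0$ for all $t$ and all $g\in\mathcal{G}$, so $f_s^+$ is constant beyond $T$. This completes (c). We prove (d) in Appendix~\ref{App:Opt}.

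\subsection{Single-harmonic spectroscopy}\label{Sec:Single}

Let the $x$-dependent part of $V$ be $-V_L\cos Gx$, and set $\alpha=V_LG^2/m\ge0$. Then
\begin{align}
\w^2|\xi\rangle=\alpha|g_G\rangle,\quad\langle\xi|g_G\rangle=\eta,\quad\|g_G\|\le1.\label{single}
\end{align}
We can take $\mathcal{G}$ to be the multiples of $g_G$. Properties (a)--(d) then apply to a measurement of the density at the single wavevector $G$.

\emph{An explicit bound.} Take $|\phi\rangle=(\w\tau)^{-1}\sin(\w\tau)|g_G\rangle$. Its squared norm is
\begin{align}
W(T)=\frac{2}{T^2}\int_0^Tdt\,R(t).
\end{align}
Since $1-y^{-1}\sin y\le y^2/6$, Eq.~(\ref{single}) gives $\langle\xi|\phi\rangle\ge\eta-\alpha T^2/24$. For $\alpha T^2<24\eta$ the Cauchy--Schwarz inequality yields
\begin{align}
f_s\le1-\frac{(\eta-\alpha T^2/24)^2}{W(T)}.\label{explicit}
\end{align}
This holds for every $N$, interaction strength and temperature, with no assumption on the spectrum.

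If $\eta$ stays positive as $N\to\infty$ and then $\alpha\to0$, we obtain $W(T)\ge\eta^2/f_n$ for every $T$ in that limit. The growth found in Eq.~(\ref{slope}) is thus present in the exact theory. On time average it is at least as fast as that formula predicts with the exact $\eta$ and $f_s$.

\emph{Unpinned meanfield supersolid.} For the 1D crystal of Sec.~\ref{Sec:Bragg}, define $W_\Omega=\|K(\w)g_G\|^2$, that is,
\begin{align}
W_\Omega=\iint d\mu(t)\,d\mu(t')\,\frac{\dot R(t+t')+\dot R(|t-t'|)}{2}.
\end{align}
This is an average of $\dot R$ with positive weights, so it does not amplify errors in $\dot R$. Equation~(\ref{secular}) gives $0\le W_\Omega-\eta^2/f_n\le\sech^2(\Omega T/2)$, and therefore
\begin{align}
0\le\Big(1-\frac{\eta^2}{W_\Omega}\Big)-f_s\le\frac{f_n^2}{\eta^2}\sech^2\frac{\Omega T}{2}.\label{fast}
\end{align}
Any lower estimate of the gap may be used for $\Omega$. An absolute accuracy $\epsilon$ is reached by the time
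\begin{align}
T=\Omega^{-1}\ln\frac{4f_n^2}{\eta^2\epsilon},
\end{align}
for any number of sites. The hydrodynamic route, by comparison, needs a wavevector $k\to0$ and times of order $1/c_0k$, with $c_0$ the lower speed of sound.

\emph{Pinned supersolid.} Now take $\alpha>0$ in either description, with no zero-frequency component in $|\xi\rangle$. Assume that below some frequency $\Omega$ the probe excites a single line, the pinning resonance at $\omega_p$, and that $\eta'\equiv\eta-\alpha/\Omega^2>0$. Then
\begin{gather}
\frac{\alpha\eta'}{\omega_p^2}\le1-f_s\le\frac{\alpha\eta}{\omega_p^2},\label{pin}\\
0\le f_s^+(T)-f_s\le\frac{f_n^2}{\eta'^2}\sech^2\frac{\Omega T}{2}.\label{fastpin}
\end{gather}
Equation~(\ref{pin}) brackets $f_s$ from both sides. It is the analog, with error bounds, of the relation between pinning frequency and effective mass for a charge-density wave \cite{Lee}. The rate in (\ref{fastpin}) is set by $\Omega$, so the slow pinning oscillation need not be resolved.

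To derive these, write $|\xi\rangle=\alpha\w^{-2}|g_G\rangle$, and let $w_p$ be the weight of $|g_G\rangle$ at $\omega_p$. The right side of (\ref{pin}) follows from $\omega_p^2f_n\le\langle\xi|\w^2|\xi\rangle=\alpha\eta$. The left side follows from $\eta\le\alpha w_p/\omega_p^2+\alpha/\Omega^2$ and $f_n\ge\alpha^2w_p/\omega_p^4$. For (\ref{fastpin}), take $g=\alpha g_G/\omega_p^2$ in (\ref{error}). Then $|r\rangle=\alpha(\w^{-2}-\omega_p^{-2})|g_G\rangle$, so $r_<=0$ and $\|r\|\le\alpha/\omega_p^2\le f_n/\eta'$.

In the exact theory a single line is an idealization, because multiphonon states can also carry weight. The general estimate (\ref{error}) then applies, with $\|r_<\|^2$ measuring the spread of the low-frequency weight about $\omega_p$.

\subsection{Comparison with the static bound}

A solvable case shows that the gain over (\ref{LS}) can be as large as possible. Take an odd number of hard-core bosons on a 1D ring, with one atom per period of the lattice $-V_L\cos Gx$. Their density response and twist energy equal those of free fermions filling the lowest band $\varepsilon(q)$ \cite{Girardeau}, to which our theory applies.

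The band gap $\Delta$ is positive for every $V_L>0$, so $\varepsilon(q)$ is smooth and periodic. Hence $f_s=(m/N\hbar^2)\sum_q\varepsilon''(q)$ vanishes as $N\to\infty$. In that limit the density becomes uniform as $V_L\to0$, because the Bloch functions stay bounded and tend to plane waves everywhere except at the zone edge. The static bound can therefore be arbitrarily close to $1$ in a state with $f_s=0$.

Every excitation costs at least $\Delta$, so (\ref{error}) with $g=0$ gives
\begin{align}
f_s^+(T)\le f_s+\sech^2(\Delta T/2\hbar)
\end{align}
for all such $N$. A single-harmonic record lasting a few $\hbar/\Delta$ reveals the insulator.

\subsection{Comparison with band-edge spectroscopy}

The band-edge frequency obeys no comparable interaction-independent relation. Take an even 1D meanfield crystal with an even number of sites, whose band-edge modes have nonzero frequency. Add $\lambda\cos Q(x-x')$ to the interaction, with $Q=\pi/a$.

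The density has no Fourier component at $Q$, so $\psi_0$ remains stationary and $f_s$ is unchanged. The second variation of the energy changes only at quasimomentum $Q$. All other modes, including the long-wavelength sound modes, are unaffected, and the state stays stable for small $|\lambda|$. For a normalized, nondegenerate even band-edge mode $|J\rangle$, Eq.~(\ref{form}) gives
\begin{align}
\frac{d\omega_J^2}{d\lambda}=\frac Nm\langle J|\cos Qx\rangle^2.
\end{align}
This is positive whenever the band-edge protocol excites the mode. The Josephson frequency can thus be varied while $f_s$, the density profile and the sound modes are held fixed. Some model input, such as that used in Ref.~\cite{Biagioni}, is needed to convert it into $f_s$.

\section{Conclusion}\label{Sec:Conclusion}

We have extended supersolid spectroscopy to reciprocal lattice vectors, to any dimension, and beyond meanfield theory. A short-wavelength probe can determine $f_s$ because a pulse with the period of the crystal transfers net momentum, and only the normal component can take it up. A record of any length gives an upper bound on $f_s$, and in a many-body ground state these bounds converge to the exact value. For a meanfield supersolid the convergence is exponential at a rate set by one unit cell.

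The results have limits. Equation~(\ref{limit}) is proved at fixed $N$ and $V$. Convergence uniform in size and pinning strength requires control of $\|r_<\|$, which we have not established for a general correlated supersolid. The method measures $1-f_s$, so its relative accuracy for $f_s$ is poor near the isolated-droplet regime. Finally, we have used a periodic geometry, and have not treated clouds trapped along the crystal axis.

\appendix
\section{Linear response identities}\label{App:LRT}

\emph{Exact theory.} Choose real eigenfunctions of $H$, with energies $E_n$ and occupation probabilities $p_n$. Write $\hbar\omega_{ln}=E_l-E_n$, let $P$ be the total momentum along $x$, and let $\hat g=\sum_ig(\br_i)$. The matrix elements $\hat g_{ln}$ and $-iP_{ln}$ are real, and $P_{nn}=0$.

Second-order perturbation theory for $H+vP+Nmv^2/2$ gives
\begin{align}
f_n=\frac{2}{Nm}\sum_{E_l>E_n}\frac{p_n-p_l}{\hbar\omega_{ln}}|P_{ln}|^2+f_0.\label{fn}
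\end{align}
At inverse temperature $\beta$ we have $f_0=(\beta/Nm)\sum_{E_l=E_n}p_n|P_{ln}|^2$, which vanishes if the levels are nondegenerate. For a nondegenerate ground state $f_0=0$.

The Hilbert space consists of real square-summable sequences indexed by the pairs with $p_n>p_l$, on which $\w$ multiplies by $\omega_{ln}$. We define
\begin{align}
|g\rangle_{ln}&=\sqrt{\frac{2m(p_n-p_l)\omega_{ln}}{N\hbar}}\;\hat g_{ln},\\
|\xi\rangle_{ln}&=\sqrt{\frac{2(p_n-p_l)}{Nm\hbar\omega_{ln}}}\;(-iP_{ln}).
\end{align}
If $f_0>0$ we add one coordinate with $\w=0$, on which $|\xi\rangle$ equals $\sqrt{f_0}$ and every $|g\rangle$ vanishes. Then $\langle\xi|\xi\rangle=f_n$.

The pulse acts as $e^{imu\hat g/\hbar}$, so
\begin{align}
R_{hg}(t)&=\frac{im}{N\hbar}\langle[\hat h(t),\hat g]\rangle\notag\\
&=\frac{2m}{N\hbar}\sum_{E_l>E_n}(p_n-p_l)\hat h_{ln}\hat g_{ln}\sin\omega_{ln}t,
\end{align}
which is the first part of Eq.~(\ref{I1}). Inserting complete sets of states also gives
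\begin{align}
\langle h|g\rangle&=\frac{m}{N\hbar^2}\langle[\hat h,[H,\hat g]]\rangle=\overline{\nabla h\cdot\nabla g},\\
\langle\xi|g\rangle&=\frac{i}{N\hbar}\langle[P,\hat g]\rangle=\overline{\partial_xg}.
\end{align}
The interaction commutes with $P$, so $[H,P]=i\hbar\,\widehat{\partial_xV}$. Thus $-i\omega_{ln}P_{ln}=(\widehat{\partial_xV})_{ln}$, which is Eq.~(\ref{I3}).

\emph{Meanfield theory.} Write $\psi=\sqrt{\rho+\delta\rho}\,e^{im\chi/\hbar}$. Let $A\chi=-\nabla\cdot(\rho\nabla\chi)$, and let $B$ be the second derivative of the energy with respect to the density, including the quantum pressure. Stability means $B\ge0$ on density changes of zero integral. The linearized GP equation is
\begin{align}
\partial_t\delta\rho=A\chi,\qquad m\partial_t\chi=-B\,\delta\rho,
\end{align}
with $\chi$ defined up to a constant.

The Hilbert space consists of periodic functions modulo constants, with $\langle h|g\rangle=N^{-1}\int hAg$. The operator $\w^2=BA/m$ is defined by the form
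\begin{align}
\langle h|\w^2|g\rangle=\frac1{Nm}\int d\br\,(Ah)B(Ag).\label{form}
\end{align}
It is nonnegative and self-adjoint with discrete spectrum, since $A$ and $B$ are elliptic up to bounded terms. The pulse sets $\chi=ug$ and $\delta\rho=0$. Hence $\delta\rho(t)=uA\w^{-1}\sin(\w t)g$, which gives Eq.~(\ref{I1}).

Let $\xi$ be the periodic solution of $A\xi=-\partial_x\rho$. Integration by parts gives $\langle\xi|g\rangle=\overline{\partial_xg}$. The energy is stationary in the density, so to order $v^2$ only the phase adjusts to a twist, and (\ref{LS}) is an equality \cite{Josserand}. Its minimizer is $g=\xi$, so $f_n=\langle\xi|\xi\rangle$. Differentiating the stationary GP equation along $x$ gives $B\,\partial_x\rho=-\partial_xV$, which is Eq.~(\ref{I3}).

Applying this to each crystal direction gives $A\xi_i=-\partial_i\rho$ and $(\mathsf{f}_n)_{ij}=\langle\xi_i|\xi_j\rangle$. This matrix is invertible because the $\partial_i\rho$ are linearly independent. For a nondegenerate crystal, Eq.~(\ref{form}) shows that a lattice-periodic $\chi$ is a zero mode exactly when $A\chi$ is a combination of the $\partial_i\rho$. These zero modes are therefore spanned by the $\xi_i$.

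\section{Nonlinear drift}\label{App:NL}

The solution keeps the period $a$, so we work on one cell, with $N$ now the number of atoms in it. For bounded $U$ the GP flow is globally defined in $H^1$ and conserves norm, energy and momentum. The pulse adds exactly the energy $Nmu^2\overline{g'^2}/2$ and the momentum $P=Nmu\overline{g'}$.

The second variation of the energy is $\frac12\int(\delta\rho B\delta\rho+m\rho\chi'^2)$. At fixed $N$ it is positive apart from translations and global phase changes, and its spectrum is discrete. By the standard Lyapunov argument \cite{Weinstein}, the excess energy of a nearby state is then at least a constant times its squared $H^1$ distance from the family $e^{i\gamma}\psi_0(x-Y)$. For small $u$ the solution thus stays within $O(u)$ of this family at all times.

We fix $X(t)$ by the condition
\begin{align}
\int dx\,\xi(x-X)|\psi(x,t)|^2=\int dx\,\xi\rho.\label{X}
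\end{align}
At the closest translation $Y$ the two sides differ by $O(u)$. The derivative of the left side with respect to $X$ is there $-Nf_n+O(u)$, since $\overline{\xi'}=f_n>0$. By the implicit function theorem there is a locally unique root within $O(u)$ of $Y$. It is defined modulo $a$ and depends differentiably on $t$, and we follow the branch with $X(0)=0$. Hence $\psi=e^{i\gamma}(\psi_0+\zeta)(x-X)$ with $\|\zeta\|_{H^1}=O(u)$, which is (\ref{orbit}).

Differentiating Eq.~(\ref{X}) and using the continuity equation gives
\begin{align}
[Nf_n+O(u)]\dot X=\int dx\,\xi'j,\label{Xdot}
\end{align}
where, in coordinates centered on $X$, the laboratory current is
\begin{align}
j=\frac\hbar m\left[\rho\,(\operatorname{Im}\zeta/\psi_0)'+\operatorname{Im}(\zeta^*\zeta')\right].
\end{align}
The equation $A\xi=-\rho'$ says that $\rho(1-\xi')$ is constant. The first term of $j$ therefore contributes a total derivative to $\int(1-\xi')j$, and the second contributes $O(u^2)$. So $\int\xi'j=P/m+O(u^2)$, and Eq.~(\ref{Xdot}) gives (\ref{drift}).

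\section{Optimality}\label{App:Opt}

The argument adapts the extension theory of positive definite functions begun by Krein \cite{Krein}. Let $\mathcal{D}$ be the span of the vectors $\int dt\,w(t)\cos(\w t)|g\rangle$, with $g\in\mathcal{G}$ and $w$ smooth and compactly supported in $(-\tau,\tau)$. It is dense in $\mathcal{H}_T$, and integration by parts shows that $\w^2\mathcal{D}\subset\mathcal{D}$.

Let $\xi_T$ be the projection of $\xi$ on $\mathcal{H}_T$. For $y\in\mathcal{D}$ and real $c$, set
\begin{align}
S(y+c\xi_T)=\w^2(y+c\xi).
\end{align}
The right side lies in $\mathcal{H}_T$ by Eq.~(\ref{I3}). As $\xi-\xi_T$ is orthogonal to $\mathcal{H}_T$,
\begin{multline}
\langle y_1+c_1\xi_T|S(y_2+c_2\xi_T)\rangle\\
=\langle y_1+c_1\xi|\w^2|y_2+c_2\xi\rangle.
\end{multline}
This form is symmetric and nonnegative. If $y_2+c_2\xi_T=0$, symmetry makes its image orthogonal to $\mathcal{D}$ and hence zero, so $S$ is well defined. It therefore has a nonnegative self-adjoint (Friedrichs) extension $\w_T^2$ on $\mathcal{H}_T$.

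Take $y\in\mathcal{D}$ built from a weight supported in $(-\epsilon,\epsilon)$. For $|t|<\tau-\epsilon$ the vector $y(t)=\cos(\w t)y$ stays in $\mathcal{D}$ and solves $\ddot y=-\w_T^2y$ with $\dot y(0)=0$. By uniqueness it equals $\cos(\w_Tt)y$. Letting the weight tend to a delta function gives
\begin{align}
\cos(\w_Tt)|g\rangle=\cos(\w t)|g\rangle,\qquad|t|\le\tau.
\end{align}
The identity $\cos2\theta=2\cos^2\theta-1$ then shows that $\w_T$ and $\w$ give the same $\dot R_{hg}$, and so the same $R_{hg}$, on $[0,T]$.

By construction $\langle\xi_T|g\rangle=\overline{\partial_xg}$ for $g\in\mathcal{G}$, and $m\w_T^2|\xi_T\rangle=|\partial_xV\rangle$. Equation~(\ref{dist}) gives $\|\xi_T\|^2=1-f_s^+(T)$. This is the required model. Adding to $\xi_T$ a new orthogonal component of zero frequency lowers $f_s$ by any chosen amount and leaves the record unchanged.

\end{document}
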